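\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Separation of the joint spectrum and a polynomial-time Bethe ansatz
for Richardson--Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe equations of the Richardson pairing model are usually solved by
continuation in the coupling, with no guarantee on the running time or on the
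state that is reached. We supply both. We first write the eigenvalue-based
equations for arbitrary level degeneracies and bound their Jacobian from below.
We then prove that, in a model with room for $N$ pairs, any two distinct joint
eigenvalues of the conserved charges are at $\ell^1$ distance at least
$1/(2500N)$. The bound holds for all real levels, all degeneracies and every real
coupling, and we show that the power of $N$ is optimal. The proof rests on a
stability estimate for the curves on which a ratio of solutions of the Baxter
equation is real. From the bound we obtain a deterministic algorithm that computes
the energy and the rapidities of any prescribed eigenstate to $p$ bits, in time
polynomial in $N$, $p$ and the length of the input. We also obtain an
inverse-polynomial gap for the parent Hamiltonians proposed for the adiabatic
preparation of these states. The $1/N$ law found numerically for that gap is shown
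to fail for some choices of levels.
\end{abstract}

\noindent\textbf{Keywords:} Bethe Ansatz, Richardson--Gaudin models,
Computational complexity

\section{Introduction}

The Richardson--Gaudin models \cite{Rich,Gaudin,DPS} describe pairing in nuclei
and metallic grains, and the coupling of a central spin to its environment. Their
Hilbert spaces are exponentially large, but each eigenstate is fixed by a short
list of rapidities obeying algebraic equations. Whether this amounts to an
efficient solution depends on the cost of solving those equations for a given
state.

The standard tool is the eigenvalue-based method \cite{BT,FESG}, extended to
degenerate levels in \cite{EGF}. It follows the eigenvalues of the conserved
charges as the coupling $g$ grows from zero. Biskowski, Ferrari and Pi\c{a}tek
\cite{BFP} built a public solver on this method. They report stable operation up
to 20 pairs and occasional discontinuities beyond. Degeneracies are treated there
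by displacing the levels into the complex plane, and the sequel \cite{BPF} is
restricted to non-degenerate levels. Johannsen, Kozin, Klinovaja and Loss
\cite{JKKL} meet badly conditioned Jacobians for some excited states, and use
adaptive steps and 200-digit arithmetic. What these methods lack is a bound on how
closely two solutions can approach each other.

The same obstacle appears in the work of Lutz, Piroli, Styliaris and Cirac
\cite{LPSC} on quantum state preparation. They bound the distance between
solutions with different numbers of pairs, at weak coupling, and in the limit
$g\to\infty$. Their numerical data suggest that the squared Euclidean distance
stays above $1/N$ for all $g$, and they pose a rigorous bound as an open problem.
They also note that polynomial-time solvability of the equations is not known, and
adopt it as an assumption. Simplicity of the joint spectrum is known
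\cite{MTV,FFR,Links}, but it is a qualitative statement.

Our first aim is to determine the smallest possible distance between solutions.
In the $\ell^1$ norm it is at least $1/(2500N)$ (theorem~\ref{thm:gap}), and it
can be as small as $N^{-1+\eta}$ for any $\eta>0$ (theorem~\ref{thm:sharp}). We
use the nets of Eremenko and Gabrielov \cite{EG1,EG2}, who classified rational
functions with real critical points by the preimage of the real axis. The use of
nets as deformation invariants is their idea. The new step is to show that
changing a net requires a definite change in the differential equation.

Our second aim is a solver with a proof of correctness. Theorem~\ref{thm:alg}
gives one that runs in polynomial time for every eigenstate, with no restriction
on the size of the coupling or of the level spacings, and with degeneracies
treated exactly. The results are analytic. We have not implemented the algorithm
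and have not optimized its constants.

Section~\ref{s:model} recalls the models and the Baxter polynomial.
Section~\ref{s:ebv} sets up the eigenvalue-based equations. The separation bound
is proved in section~\ref{s:gap}, and the solver is constructed in
section~\ref{s:alg}. Section~\ref{s:appl} contains examples and applications, and
section~\ref{s:concl} lists open questions. Two longer derivations are given in
the appendices.

\section{Richardson--Gaudin models and Bethe equations}\label{s:model}

\subsection{The Hamiltonian and its conserved charges}

Take real pair energies $\epsilon_1<\dots<\epsilon_L$. Level $j$ holds up to
$d_j\ge1$ pairs and carries a pseudospin $\bS_j$ of size $d_j/2$. Its pair number
is $\hat n_j=S_j^z+d_j/2$, and we put $N=\sum_jd_j$. Unpaired fermions only lower
the $d_j$ and shift the energy, so we omit them. The Hamiltonian is
\begin{equation}
H=\sum_j\epsilon_j\hat n_j-g\sum_{i,j}S_i^+S_j^- .
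\end{equation}
The charges \cite{Gaudin,CRS}
\begin{equation}\label{R}
R_j=\hat n_j+gG_j,\qquad
G_j=-2\sum_{i\ne j}\frac{\bS_i\cdot\bS_j-d_id_j/4}{\epsilon_j-\epsilon_i},
\end{equation}
commute for all complex $g$ and are Hermitian for real $g$. A \emph{joint
eigenvalue} is the vector $x=(x_1,\dots,x_L)$ of their eigenvalues on a common
eigenvector. Summing \eqref{R} with weights $1$ and $\epsilon_j$ gives the number
of pairs and the energy,
\begin{equation}\label{energy}
M=\sum_jx_j,\qquad \mathbb{E}=\sum_j\epsilon_jx_j-gM(N-M+1).
\end{equation}
The charges are unchanged by $(\epsilon_j,g)\mapsto(c\epsilon_j+c',cg)$ for real
$c\ne0$ and $c'$. We may therefore take a nonzero real coupling to be positive, or
equal to $1$.

\subsection{The Baxter polynomial}

For real $g\ne0$, attach to a joint eigenvalue the \emph{Baxter equation}
\begin{equation}\label{ode}
gy''-\Bigl(1+g\frac{W'}{W}\Bigr)y'+Uy=0,\qquad
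W=\prod_j(z-\epsilon_j)^{d_j},\quad U=\sum_j\frac{x_j}{z-\epsilon_j}.
\end{equation}
Its exponents at $\epsilon_j$ are $0$ and $d_j+1$. A solution regular at
$\epsilon_j$ satisfies
\begin{equation}\label{res}
g\,d_j\,y'(\epsilon_j)=x_j\,y(\epsilon_j).
\end{equation}
The \emph{split model} is obtained by replacing each level $j$ by $d_j$
non-degenerate levels $\epsilon_j+m\tau$, $m=1,\dots,d_j$. Part (a) of the next
lemma is known \cite{MTV,FFR,GW}. We include a proof because it also gives part
(b).

\begin{lemma}\label{l:baxter}
\textup{(a)} All solutions of \eqref{ode} are entire. There is a basis
$P(z)$, $Q(z)e^{z/g}$, where $P,Q$ are coprime real monic polynomials of degrees
$M$ and $N-M$, and
\begin{equation}\label{wr}
PQ+g(PQ'-P'Q)=W.
\end{equation}
\textup{(b)} There is a sequence $\tau\to0$ along which, for every joint
eigenvalue $x$, the split model has joint eigenvalues with
$x_{j,m}(\tau)\to x_j/d_j$ for all $j,m$.
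\end{lemma}

\begin{proof}
If all $d_j=1$, the charges obey the operator identities \cite{Links,DF}
\begin{equation}\label{quad}
R_j^2-R_j-g\sum_{i\ne j}\frac{R_j-R_i}{\epsilon_j-\epsilon_i}=0 .
\end{equation}
For the eigenvalues, these are the conditions that no logarithm appear in the
Frobenius series at $\epsilon_j$ (see \eqref{F} below). So all solutions are
entire.

For general $d_j$ use the generating function
\[
\hat U(z)=\sum_j\frac{R_j}{z-\epsilon_j}
=\sum_j\frac{\hat n_j}{z-\epsilon_j}
-g\sum_{i\ne j}\frac{\bS_i\cdot\bS_j-d_id_j/4}{(z-\epsilon_i)(z-\epsilon_j)},
\]
where the last sum runs over ordered pairs. The corresponding operator of the
split model has a limit $\hat U_0(z)$ as $\tau\to0$. On states symmetric within
each group of $d_j$ spins, $\hat U_0$ equals $\hat U$. Along a subsequence,
orthonormal joint eigenbases of the split models converge to a joint eigenbasis of
the operators $\hat U_0(z)$. Hence every $U$ is a limit of eigenvalues $U_\tau$ of
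the split models, locally uniformly away from the levels.

Fix Cauchy data at a regular point. The solutions $y_\tau$ of the split equations
are entire and converge uniformly on circles around the levels. By the maximum
principle they converge locally uniformly in $\CC$ to an entire solution $y$ of
\eqref{ode}. As one exponent at $\epsilon_j$ is zero, we can choose the data so
that $y(\epsilon_j)\ne0$. Then \eqref{res} gives
$x_{j,m}(\tau)\to gy'(\epsilon_j)/y(\epsilon_j)=x_j/d_j$, which is (b).

At infinity the formal solutions are $z^M(1+O(1/z))$ and
$z^{N-M}e^{z/g}(1+O(1/z))$. The monodromy is the product of an upper and a lower
unipotent Stokes matrix. It is trivial, so both matrices are trivial. There are
thus solutions with these asymptotics in all directions, and Liouville's theorem
gives $P$ and $Q$. They are real because the equation is real. They are coprime
because at every point some solution is nonzero. Abel's formula for the Wronskian
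gives \eqref{wr}.
\end{proof}

The zeros $\lambda_1,\dots,\lambda_M$ of the Baxter polynomial $P$ are the
rapidities. If none coincides with a level, they are simple, and \eqref{ode}
evaluated at $\lambda_k$ gives the Richardson equations
\begin{equation}
\boxed{\;\frac1g-\sum_j\frac{d_j}{\epsilon_j-\lambda_k}
+\sum_{l\ne k}\frac{2}{\lambda_l-\lambda_k}=0,\qquad k=1,\dots,M.\;}
\end{equation}
The polynomial $P$ remains well defined at the couplings where these equations
are singular.

\section{Eigenvalue-based equations for arbitrary degeneracies}\label{s:ebv}

\subsection{One equation for each level}

Fix $j$, put $d=d_j$ and $t=z-\epsilon_j$, and expand
\[
1+g\sum_{i\ne j}\frac{d_i}{z-\epsilon_i}=\sum_{k\ge0}\alpha_kt^k,\qquad
tU=\sum_{k\ge0}\beta_kt^k .
\]
The $\beta_k$ are linear in $x$, and $\beta_0=x_j$. Inserting
$y=\sum_kc_k(t/g)^k$ with $c_0=1$ in \eqref{ode} gives
\begin{equation}\label{rec}
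(m+1)(d-m)\,c_{m+1}=\sum_{k=0}^mg^{m-k}(\beta_{m-k}-k\alpha_{m-k})\,c_k .
\end{equation}
This determines $c_1,\dots,c_d$. At $m=d$ it becomes the condition for the absence
of logarithms,
\begin{equation}\label{F}
\boxed{\;F_j(x,g):=(d!)^2\sum_{k=0}^dg^{d-k}(\beta_{d-k}-k\alpha_{d-k})\,c_k=0.\;}
\end{equation}
For $d=1$, $F_j$ is the polynomial in \eqref{quad}. At $g=0$ it equals
$\prod_{m=0}^{d}(x_j-m)$. By lemma~\ref{l:baxter}, every joint eigenvalue at real
$g$ is a root of $F=(F_1,\dots,F_L)$. Induction in \eqref{rec} shows that
\begin{equation}\label{lead}
F_j=x_j^{d_j+1}+(\text{terms of total degree at most $d_j$ in $x$}).
\end{equation}

\subsection{The Jacobian and the labelling of states}

Let $J=(\partial F_j/\partial x_k)$. We bound its determinant by writing a
spectral projector as a determinant in the charges. Such a representation was
given for spin $1/2$ by Faribault and Dimo \cite{FD}.

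\begin{lemma}\label{l:jac}
For real $g$, every joint eigenvalue $x$ satisfies $|\det J(x)|\ge2^{-N}$.
\end{lemma}

\begin{proof}
Write $F(X)=\mathcal B(X)(X-x)$ with
$\mathcal B(X)=\int_0^1J(x+t(X-x))\,\dd t$, and put
$\mathcal D=\det\mathcal B$. Then $\mathcal D(x)=\det J(x)$, and $\mathcal D$
vanishes at all other roots of $F$. Hence
\[
\mathcal D(R_1,\dots,R_L)=\det J(x)\;\Pi_x ,
\]
where $\Pi_x$ is the orthogonal projector on the joint eigenspace of $x$. By
\eqref{lead}, $\mathcal D(X)$ equals $\prod_jX_j^{d_j}$ plus terms of degree less
than $N$.

Let $|\pm\rangle$ be the product states with $S_j^x=\pm d_j/2$ for all $j$. Their
total $S^x$ differ by $N$. Each $R_j$ is $S_j^z$ plus a rotation-invariant
operator. It therefore changes the total $S^x$ by at most one, and only through
$S_j^z$. It follows that
\[
|\det J(x)|\ge|\langle-|\mathcal D(R)|+\rangle|
=\Bigl|\langle-|\prod_j(S_j^z)^{d_j}|+\rangle\Bigr|
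=\prod_j\frac{d_j!}{2^{d_j}}\ge2^{-N}.\qedhere
\]
\end{proof}

The joint spectrum, counted with multiplicity, is continuous in $g$. By
lemma~\ref{l:jac} and the implicit function theorem, the number of its distinct
points is locally constant for real $g$. At $g=0$ this number is the dimension of
the Hilbert space. We recover the simplicity of the joint spectrum, which consists
of real-analytic branches
\[
x^{\bn}(g),\qquad x^{\bn}(0)=\bn=(n_1,\dots,n_L),\qquad n_j\in\{0,\dots,d_j\}.
\]
We call $\bn$ the \emph{label} of the state.

\subsection{Reconstruction of the Baxter polynomial}

Write $P=\sum_{k=0}^MP_kz^{M-k}$ with $P_0=1$. Put
$\mu_l=\sum_jx_j\epsilon_j^l$ and $\nu_l=\sum_jd_j\epsilon_j^l$. The coefficient
of $z^{M-k-1}$ in the expansion of \eqref{ode} at infinity gives
\begin{equation}\label{Prec}
kP_k=\sum_{l=0}^{k-1}\bigl[g(M-l)\nu_{k-1-l}-\mu_{k-l}\bigr]P_l
-g(M-k+1)(M-k)P_{k-1}.
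\end{equation}
The only divisions are by $1,\dots,M$. Substituting $y=Qe^{z/g}$ shows that $Q$
obeys \eqref{ode} with $g\mapsto-g$ and $x_j\mapsto d_j-x_j$, so it is given by
the same recursion. In particular $P$ and $Q$ are continuous along each branch. As
$g\to0$ they tend to $\prod_j(z-\epsilon_j)^{n_j}$ and
$\prod_j(z-\epsilon_j)^{d_j-n_j}$.

\section{Separation of the joint spectrum}\label{s:gap}

\begin{theorem}\label{thm:gap}
For all real levels, all degeneracies and every real $g$, two distinct joint
eigenvalues satisfy
\begin{equation}\label{gap}
\boxed{\;\|x-\tilde x\|_1=\sum_j|x_j-\tilde x_j|\ge\frac1{2500\,N}.\;}
\end{equation}
\end{theorem}

The cases $g=0$ and $N=1$ are trivial. By lemma~\ref{l:baxter}(b), every $\ell^1$
distance between joint eigenvalues is a limit of such distances in split models
with the same $N$. In this section we may therefore assume
\[
d_j=1,\qquad L=N\ge2,\qquad g>0 .
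\]
We attach to each state a system of arcs joining the levels. We show that the arcs
and $M$ determine the state, and that nearby joint eigenvalues have the same arcs.

\subsection{Nets and links}

Put $f=Qe^{z/g}/P$. By \eqref{wr}, the critical points of $f$, as a map to the
Riemann sphere, are exactly the levels, and they are simple. Following \cite{EG1},
define the \emph{net}
\[
\Gamma=\{z\in\HH:\ f(z)\in\RR\cup\{\infty\}\},
\]
where $\HH$ is the open upper half-plane. Any ratio of two independent real
solutions is a real M\"obius transform of $f$ and defines the same net.

The net is a smooth one-dimensional submanifold, closed in $\HH$. It avoids a
neighbourhood of every real point that is not a level. Near a level it consists of
exactly one arc ending there. Consequently, \emph{a bounded component that starts
at a level ends at a different level}. If it joins $\epsilon_a$ to $\epsilon_b$,
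we call $\{a,b\}$ a \emph{link}. The set of links is denoted $\cL(x)$.

In the rest of this subsection we scale to $g=1$. Let $\zeta$ run over the $N$
zeros of $PQ$, with multiplicity, and define the bounded set
\[
\cE=\Bigl\{z\in\CC:\ \sum_\zeta|z-\zeta|^{-1}>\tfrac12\Bigr\}.
\]
Since $f'/f=1+Q'/Q-P'/P=W/(PQ)$, we have
\begin{equation}\label{flat}
|f'/f-1|\le\tfrac12\qquad\text{outside }\cE .
\end{equation}

\begin{lemma}\label{l:lens}
Let $\gamma$ be the arc of a link $\{a,b\}$. There are real solutions $y_a$ and
$y_b$, vanishing at $\epsilon_a$ and $\epsilon_b$ respectively, and a domain
$\Omega$ with $\gamma\subset\Omega\subset\HH$, such that $h=y_a/y_b$ maps $\Omega$
conformally onto $\CC\setminus(-\infty,0]$ and maps $\gamma$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
A rectifiable path in $\CC\setminus\RR$ meets no critical value of $f$. A lift of
it cannot escape to infinity, because $|\dd z|\le2|\dd f/f|$ outside $\cE$. So $f$
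is a covering over each open half-plane. Every component of
$f^{-1}(\CC\setminus\RR)$ is therefore mapped conformally onto a half-plane. Let
$D_+$ and $D_-$ be the components on the two sides of $\gamma$. They lie in $\HH$
and are mapped onto opposite half-planes.

For $z_0\in\bar\gamma$, the part of $D_+$ near $z_0$ is mapped onto a set
containing a half-disc centred at $f(z_0)$. This holds at the endpoints too, where
a right angle is doubled. Since $f$ is injective on $D_+$, it is injective on
$\bar\gamma$. Choose a real M\"obius transform $h$ of $f$ with $h(\epsilon_a)=0$,
$h(\epsilon_b)=\infty$ and $h>0$ on $\gamma$, and take
$\Omega=D_+\cup\gamma\cup D_-$.
\end{proof}

We parametrize $\Omega$ by
\[
z(w)=h^{-1}(e^w),\qquad|\im w|<\pi .
\]
The zero of $y_a$ at $\epsilon_a$ is double. Hence, for large negative $\re w$,
$z(w)$ is a holomorphic function of $e^{w/2}$ with limit $\epsilon_a$. For large
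positive $\re w$ it is a holomorphic function of $e^{-w/2}$ with limit
$\epsilon_b$. Let $\Omega'$ be the image of the strip $|\im w|\le\pi/2$.

\begin{lemma}\label{l:area}
Let $g=1$, let all levels lie in $[-D,D]$, and put $r_0=D+4N^2$. Then $\gamma$
lies in the box $|\re z|\le r_0$, $0<\im z\le3r_0$, and for every $j$
\begin{equation}\label{area}
\iint_{\Omega'}\frac{\dd^2z}{|z-\epsilon_j|}\le
\mathcal A:=12\pi N+16\pi\log(9r_0).
\end{equation}
\end{lemma}

Here $\dd^2z$ is the area element. The proof is in appendix~\ref{a:area}. The next
lemma recognizes a link of one state in the net of another.

\begin{lemma}\label{l:crit}
Let $\pi/4\le\pm\theta_\pm\le\pi/2$, and let $\Sigma$ be the image of the strip
$\theta_-\le\im w\le\theta_+$. Let $\tilde x$ be a joint eigenvalue for the same
levels and any positive coupling. Suppose that its Baxter equation has real
solutions $\tilde y_a,\tilde y_b$ with
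\[
|\tilde y_a/y_a-1|\le\tfrac13,\qquad|\tilde y_b/y_b-1|\le\tfrac13
\qquad\text{on }\Sigma .
\]
Then $\{a,b\}\in\cL(\tilde x)$.
\end{lemma}

\begin{proof}
The ratio $\tilde h=\tilde y_a/\tilde y_b$ tends to $0$ and $\infty$ at the two
ends of $\Sigma$. It is thus nonconstant and defines the net $\tilde\Gamma$ of
$\tilde x$. On $\Sigma$ it has a continuous argument $\Theta$ with
\[
|\Theta-\im w|\le2\arcsin\tfrac13<\pi/4 .
\]
So $\Theta$ is positive on the upper edge and negative on the lower edge, and it
vanishes somewhere on each segment $\re w=\mathrm{const}$. Its zeros lie on
$\tilde\Gamma$. Those close to $\epsilon_a$ lie on the component $\tilde\gamma$
that starts at $\epsilon_a$.

The set $\tilde\gamma\cap\{\Theta=0\}$ is closed in $\tilde\gamma$, because
$\Sigma$ is closed in $\HH$. It is open in $\tilde\gamma$, because it avoids the
edges and $\Theta\in\pi\ZZ$ on $\tilde\Gamma\cap\Sigma$. Hence
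$\tilde\gamma\subset\Sigma$. This component is bounded and must end at another
level. The only one in the closure of $\Sigma$ is $\epsilon_b$.
\end{proof}

\subsection{The links determine the state}

Read a label $\bn$ from left to right, writing an opening bracket for each empty
level and a closing bracket for each occupied one.

\begin{lemma}\label{l:label}
For every $g>0$, the links of $x^{\bn}(g)$ are the matched pairs of brackets of
$\bn$. In particular, $\cL(x)$ and $M$ determine $x$.
\end{lemma}

\begin{proof}
We first show that the set of $g>0$ for which $\{a,b\}$ is a link is open and
closed.

\emph{Openness.} The solution that vanishes at $\epsilon_a$ with a fixed leading
coefficient depends continuously on $g$, locally uniformly in $z$. On the compact
closure of $\Omega'$, the only zero of $y_a$ is the double zero at $\epsilon_a$,
which all these solutions share. The same is true for $b$. So the hypothesis of
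lemma~\ref{l:crit} holds at nearby couplings.

\emph{Closedness.} Let $g_m\to g>0$, with $\{a,b\}$ a link at each $g_m$. By
lemma~\ref{l:area} the closed arcs stay in a bounded set. A subsequence converges
in the Hausdorff metric to a connected compact set $C$. It contains $\epsilon_a$
and $\epsilon_b$, and $f(C)\subset\RR\cup\{\infty\}$. In a fixed small disc
centred at a real point that is not a level, the functions $f_m$ are eventually
injective. By reflection symmetry they are real there only on the axis. Hence
$C\subset\Gamma\cup\{\epsilon_1,\dots,\epsilon_N\}$. The components of this set
are the closures of the components of $\Gamma$, so $\{a,b\}$ is a link at $g$.

\emph{Weak coupling.} It now suffices to take $g$ small. The zeros of $P$ and $Q$
are then close to distinct levels, hence simple and real. By \eqref{res}, $P$ has
a zero at $\epsilon_j-g+o(g)$ if $n_j=1$, and $Q$ has a zero at
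$\epsilon_j+g+o(g)$ if $n_j=0$. A continuous argument of $f$ on $\HH$ is
\[
\vartheta(z)=\frac{\im z}{g}+\sum_{Q(\zeta)=0}\arg(z-\zeta)
-\sum_{P(\zeta)=0}\arg(z-\zeta),\qquad 0<\arg<\pi .
\]
On each component of $\Gamma$, $\vartheta/\pi$ is a constant integer, which we
call its value. In particular $\im z$ is bounded on each component.

Put $\ell_j=\sum_{i>j}(1-2n_i)$ for $j=0,\dots,N$. Fix real points
$t_0<\epsilon_1<t_1<\dots<\epsilon_N<t_N$. On the vertical half-line above $t_j$,
$\vartheta$ starts at $\pi\ell_j$ and has derivative $1/g+O(1)>0$. So only
components of value greater than $\ell_j$ can meet it. From the positions of the
zeros, the component that starts at $\epsilon_j$ has value
$\max(\ell_{j-1},\ell_j)$.

A link with $a<b$ meets the half-lines above $t_a,\dots,t_{b-1}$. This forces
\begin{equation}\label{match}
\ell_{a-1}=\ell_b>\ell_j\qquad(a\le j<b).
\end{equation}
Conversely, assume \eqref{match}. The component that starts at $\epsilon_a$ has
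value $\ell_{a-1}$ and is confined between the half-lines above $t_{a-1}$ and
$t_b$. It is bounded, so it ends at another level in that range with the same
value. The only such level is $\epsilon_b$.

Condition \eqref{match} says that the brackets $a$ and $b$ are matched. Among the
unmatched brackets, all closing ones precede all opening ones. There are $M-|\cL|$
unmatched closing brackets. Hence $\cL$ and $M$ determine $\bn$.
\end{proof}

\subsection{Stability of the links}

\begin{lemma}\label{l:stab}
Under the assumptions of lemma~\ref{l:area}, distinct joint eigenvalues satisfy
$\|x-\tilde x\|_1>1/(5\mathcal A)$.
\end{lemma}

\begin{proof}
Suppose $\|x-\tilde x\|_1\le1/(5\mathcal A)$, and let $\{a,b\}\in\cL(x)$. Put
\[
\phi(z)=\sum_j\frac{x_j-\tilde x_j}{z-\epsilon_j},\qquad
\psi(w)=\phi(z(w))\,z'(w)^2,\qquad
I(\theta)=\int_\RR|\psi(t+i\theta)|\,\dd t .
\]
By a change of variables and \eqref{area},
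\[
\int_{-\pi/2}^{\pi/2}I(\theta)\,\dd\theta=\iint_{\Omega'}|\phi|\,\dd^2z\le\frac15 .
\]
We can therefore choose $\theta_\pm$ as in lemma~\ref{l:crit} with
$I(\theta_\pm)\le4/(5\pi)$.

Let $\tilde y_a$ be the solution of the equation of $\tilde x$ that vanishes at
$\epsilon_a$ with the same leading coefficient as $y_a$. It is real. Define
$\tilde y_b$ in the same way, and put $m_a=\tilde y_a/y_a$ and
$m_b=\tilde y_b/y_b$.

The Baxter operator of $x$ sends $\tilde y_b$ to $\phi\tilde y_b$. For any
function $m$ it sends $y_bm$ to $y_b\,h'(z)^2\,\dd^2m/\dd h^2$, because it
annihilates $y_b$ and $y_bh$. Passing to $w=\log h$, and arguing symmetrically for
$a$, we get
\[
\frac{\dd^2m_b}{\dd w^2}-\frac{\dd m_b}{\dd w}=\psi m_b,\qquad
\frac{\dd^2m_a}{\dd w^2}+\frac{\dd m_a}{\dd w}=\psi m_a .
\]
As $\re w\to-\infty$ we have $m_a\to1$ and $\dd m_a/\dd w\to0$. Along a horizontal
line, therefore,
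\[
m_a(w)=1+\int_0^\infty(1-e^{-t})\,\psi(w-t)\,m_a(w-t)\,\dd t .
\]
On both edges of $\Sigma$, Gronwall's inequality gives
$|m_a-1|\le e^{4/(5\pi)}-1<1/3$. As a function of $z$, $m_a$ is holomorphic near
the closure of $\Sigma$, so the bound holds on $\Sigma$ by the maximum principle.
Integrating from $+\infty$ gives the same bound for $m_b$.

By lemma~\ref{l:crit}, $\{a,b\}\in\cL(\tilde x)$. Exchanging $x$ and $\tilde x$
gives $\cL(x)=\cL(\tilde x)$. The pair numbers are integers that differ by less
than one, so they agree. Lemma~\ref{l:label} gives $x=\tilde x$.
\end{proof}

\subsection{Removing the dependence on the levels}

The bound of lemma~\ref{l:stab} contains $\log D$. We remove it by decoupling
distant groups of levels.

\begin{proof}[Proof of theorem~\ref{thm:gap}]
Take $g=1$ and $T=10^5N^3$. Divide the levels into groups by cutting at every
spacing larger than $T$. After a translation, each group lies in $[-D,D]$ with
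$D=NT/2$. For the model formed by one group we have $9r_0\le5\cdot10^5N^4$. Using
$N\ge2$ and $\log N\le N/e$,
\[
\mathcal A\le12\pi N+660+64\pi\log N\le442N .
\]
Let $R_j^0$ be the charges with the terms between different groups deleted. Their
joint spectrum is the Cartesian product of the joint spectra of the groups. It is
simple, and by lemma~\ref{l:stab} its points are at $\ell^1$ distance at least
$\delta_0=1/(2210N)$. Also $\|R_j-R_j^0\|\le2N/T$.

Let $v,\tilde v$ be orthonormal eigenvectors of the full model with joint
eigenvalues $x,\tilde x$. Put $\Xi=\sum_j|R_j^0-x_j|$. The eigenvalues of $\Xi$
are the $\ell^1$ distances from $x$ to the decoupled joint eigenvalues. By the
triangle inequality, the two smallest add up to at least $\delta_0$. The
variational principle for the sum of the two lowest eigenvalues gives
\begin{align*}
\delta_0&\le\langle v|\Xi|v\rangle+\langle\tilde v|\Xi|\tilde v\rangle
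\le\sum_j\bigl(\|(R_j^0-x_j)v\|+\|(R_j^0-x_j)\tilde v\|\bigr)\\
&\le\frac{4N^2}{T}+\|x-\tilde x\|_1 .
\end{align*}
Since $1/2210-4\cdot10^{-5}>1/2500$, this proves \eqref{gap}.
\end{proof}

\section{The solver}\label{s:alg}

\begin{theorem}\label{thm:alg}
Let the levels and the coupling be rational, with numerators and denominators of at
most $B$ bits. Given the degeneracies, a label $\bn$ and an integer $p\ge1$, a
deterministic algorithm computes $x^{\bn}(g)$, the energy, the coefficients of $P$
and the multiset of rapidities, each to absolute error $2^{-p}$. The number of bit
operations is polynomial in $N$, $B$ and $p$.
\end{theorem}

Lemma~\ref{l:jac} guarantees only an exponentially small basin for Newton's
method. Using the previous solution as the next initial guess could then require
exponentially many steps. Theorem~\ref{thm:gap} provides a wide domain of
analyticity, so that a predictor of high order reaches the basin after a long
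step. We assume $g>0$ and write $x(s)=x^{\bn}(s)$. Unmarked norms are Euclidean.

\subsection{Complex couplings}

\begin{lemma}\label{l:hol}
Put $\omega=1/(2500N^2)$. For every $s>0$, the branch $x$ extends holomorphically
to a neighbourhood of the disc $|g'-s|\le\omega s/2$. On this disc,
$\|x(g')\|\le2\|x(s)\|+2$.
\end{lemma}

\begin{proof}
For complex $t$ with $|t|<\omega$, the operators
\[
T_j(t)=R_j(s)+tS_j^z=(1+t)\,R_j\Bigl(\frac s{1+t}\Bigr)-\frac{td_j}2
\]
commute. Let $\xi$ be one of their joint eigenvalues, with unit eigenvector $u$.
Then $\|(R_j(s)-\xi_j)u\|\le|t|d_j/2$. Let $u_{\mathbf m}$ be the components of
$u$ in the orthonormal eigenbasis at coupling $s$. By the Cauchy--Schwarz
inequality,
\[
\sum_{\mathbf m}|u_{\mathbf m}|^2\,\|x^{\mathbf m}(s)-\xi\|_1
\le\sum_j\|(R_j(s)-\xi_j)u\|\le\frac{N|t|}2 .
\]
So $\xi$ lies in an $\ell^1$ ball of radius $N|t|/2$ around some
$x^{\mathbf m}(s)$. These balls are disjoint by theorem~\ref{thm:gap}. By
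continuity from $t=0$, each contains exactly one joint eigenvalue, counted with
algebraic multiplicity. Near any $t$, a fixed generic linear combination of the
$T_j$ then has simple spectrum and holomorphic spectral projectors. Hence the
joint eigenvalues are holomorphic in $t$.

On the stated disc, $t=s/g'-1$ satisfies $|t|<\omega$. There
$x_j(g')=(\xi_j+td_j/2)/(1+t)$, which gives the bound.
\end{proof}

The proof also shows that no two joint eigenvalues meet in the sector
$|\arg g|<\omega$.

\subsection{Newton--Raphson corrector}

The levels and $g$ are at most $2^B$ in modulus, and the level spacings are at
least $2^{-2B}$. For $0\le s\le2g$ we have $|x_j|\le\|R_j\|$. The
Hellmann--Feynman formula gives $|\dd x_j/\dd s|\le\|G_j\|$. Both bounds are
$2^{O(B+\log N)}$.

By induction in \eqref{rec}, the moduli of the coefficients of $F_j$ add up to
$2^{O(N(B+\log N))}$. The same kind of bound holds for the first and second
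derivatives of $F$ within distance $1$ of $x(s)$. Cramer's rule and
lemma~\ref{l:jac} then bound $J^{-1}$. Thus there is an explicit number
\[
\cK=2^\kappa\ge2,\qquad\kappa=O\bigl(N^2(B+\log N)\bigr),
\]
that bounds $\|x\|$, $\|\dd x/\dd s\|$ and $\|J^{-1}\|$ on the branch, and the
norm of the second derivative of $F$ within distance $1$ of it.

Put $r=1/(4\cK^2)$. A rational vector $X$ with $\|X-x(s)\|\le r$ will be called a
\emph{seed} at $s$. For a seed, $\|J(X)^{-1}\|\le2\cK$. Taylor's formula shows
that the iterate $X'=X-J(X)^{-1}F(X)$ satisfies
\[
\|X'-x(s)\|\le\cK^2\|X-x(s)\|^2\le\tfrac14\|X-x(s)\| .
\]
The recursion \eqref{rec} and its derivatives are triangular linear systems, so
$F$, $J$ and $X'$ can be computed exactly in polynomial time. We round each
iterate with an error of at most a quarter of the smaller of $r$ and the desired
accuracy. A seed can thus be refined to accuracy $2^{-p'}$ in time polynomial in
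$N$, $B$, $p'$ and the bit lengths of $s$ and $X$.

\subsection{Predictor}

Suppose we have a seed at $s\in(0,g]$. Put $\varrho=\omega s/2$, and let
$s\le s'\le s+\varrho/8$. We construct a seed at $s'$. Take $m=2\kappa+2$ nodes
\[
s_i=s+i\,\Delta s\quad(0\le i<m),\qquad
\Delta s=\frac1m\min\Bigl(\frac\varrho8,\frac r{2\cK}\Bigr).
\]
Since $\|x(s_i)-x(s)\|\le r/2$, an approximation of $x(s)$ to accuracy $r/2$ is a
seed at every node. All the values $x(s_i)$ can therefore be computed to any
accuracy.

Let $\mathcal I$ be the polynomial of degree less than $m$ that interpolates these
values. By lemma~\ref{l:hol} and Hermite's remainder formula,
\[
\|x(s')-\mathcal I(s')\|=\Bigl\|\frac1{2\pi \mathrm i}\oint_{|g'-s|=\varrho}
\prod_i\frac{s'-s_i}{g'-s_i}\;\frac{x(g')\,\dd g'}{g'-s'}\Bigr\|
\le\frac87\cdot\frac{4\cK}{7^m}\le\frac r4 .
\]
The Lagrange weights at $s'$ have modulus at most $(\varrho/\Delta s)^m$, and
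$\log(\varrho/\Delta s)=O(\kappa+B)$. Node values with $O(\kappa(\kappa+B))$
correct bits therefore give $\mathcal I(s')$ to accuracy $r/4$. Rounding the
result to $O(\kappa+\log N)$ bits gives a seed at $s'$.

\subsection{Workflow and running time}

\begin{proof}[Proof of theorem~\ref{thm:alg}]
The algorithm has three stages.
\begin{enumerate}
\item Start at $s=\min(g,r/\cK)$. The label $\bn$ is a seed there, because
$\|\dd x/\dd s\|\le\cK$.
\item If $g\le s(1+\omega/16)$, use the predictor with $s'=g$ and go to stage 3.
Otherwise use it with a binary floating-point number
$s'\in[s(1+\omega/32),\,s(1+\omega/16)]$ that has $O(\log2N)$ significant bits.
Replace $s$ by $s'$ and repeat.
\item Refine the seed at $g$. Compute the energy from \eqref{energy}, the
polynomial $P$ from \eqref{Prec}, and the zeros of $P$.
\end{enumerate}
Stage 2 takes $O(N^2)$ steps for each doubling of the coupling, and
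$O(N^2(\kappa+B))$ steps in total. Each step has polynomial cost. Its output is a
seed of bounded length on the branch $\bn$, so errors do not accumulate and the
branch is never lost.

In stage 3, the map \eqref{Prec} from $x$ to $P$ has values and Lipschitz constant
bounded by $2^{\mathrm{poly}(N,B)}$ near $x(g)$. We use two standard facts on
monic polynomials of degree $M$ with coefficients bounded by $2^q$. Changing the
coefficients by at most $\varepsilon\le1$ moves the zeros, suitably matched, by at
most $2^{O(q+\log M)}\varepsilon^{1/M}$ \cite{Ost}. All the zeros, including
multiple ones, can be computed to $p$ bits in time polynomial in $M$, $q$ and $p$
\cite{Pan}. Hence polynomially many bits of $x(g)$ suffice.
\end{proof}

\section{Examples and applications}\label{s:appl}

\subsection{Ground states and degenerate levels}

For $g>0$ and fixed $M$, the matrix of $H$ in the occupation basis is irreducible,
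with nonpositive off-diagonal entries. Its lowest eigenvalue is simple by the
Perron--Frobenius theorem. The ground state therefore stays on one branch, whose
label fills the levels from below. Theorem~\ref{thm:alg} computes the ground-state
energy of the attractive model to $p$ bits in polynomial time, for arbitrary
rational levels and arbitrary degeneracies.

The exact treatment of degeneracies matters even for one level $\epsilon=0$ with
$d=M=2$. Equation \eqref{Prec} gives $P=z^2+2gz+2g^2$, with rapidities $-g\pm ig$.
Displacing the level to $\pm i/2$, as in \cite{BFP}, gives instead
$-g\pm i\sqrt{g^2+1/4}$.

\subsection{Nearly coinciding solutions}

The power of $N$ in theorem~\ref{thm:gap} cannot be improved.

\begin{theorem}\label{thm:sharp}
For every $\eta>0$ there are models with non-degenerate levels and arbitrarily
large $N$ that have two distinct joint eigenvalues with the same $M$ and
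\begin{equation}
\boxed{\;\|x-\tilde x\|_1\le N^{-1+\eta}.\;}
\end{equation}
\end{theorem}

The proof is in appendix~\ref{a:sharp}. A few large spins are put in a state that
screens the external field over a long interval. Then $O(\log N)$ spins $1/2$ are
placed in that interval, where flipping them barely changes their charges.

\subsection{Adiabatic preparation of eigenstates}

Let all $d_j=1$. The charges of \cite{LPSC} are then \eqref{R}, with their
coupling equal to $-2g$. The parent Hamiltonian used there for the state $\bn$ is
\[
H_{\bn}(g)=\sum_j\bigl(R_j-x_j^{\bn}(g)\bigr)^2 .
\]
Its gap is the least squared Euclidean distance from $x^{\bn}$ to another joint
eigenvalue. Theorem~\ref{thm:gap} and the Cauchy--Schwarz inequality give, for all
labels, levels and real couplings,
\begin{equation}\label{parent}
\boxed{\;\operatorname{gap}H_{\bn}(g)\ge\frac1{2500^2\,N^3}.\;}
\end{equation}

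The protocol of \cite{LPSC} yields efficiently constructible circuits of
polynomial depth under three conditions: polynomially many Pauli terms with
polynomially bounded coefficients, an inverse-polynomial gap, and polynomial-time
computability of $x^{\bn}(g)$. The first holds when
$|g|/\min_{i\ne j}|\epsilon_i-\epsilon_j|$ is polynomially bounded. The second is
\eqref{parent}, and the third is theorem~\ref{thm:alg}. For such parameters the
efficiency of the protocol is now proved for every eigenstate.

Since $\|\cdot\|\le\|\cdot\|_1$, theorem~\ref{thm:sharp} gives parent Hamiltonians
with gap at most $N^{-2+2\eta}$. The $1/N$ law therefore does not hold for all
levels. This does not conflict with the data of \cite{LPSC}, which concern
particular families of levels.

\section{Conclusions and outlook}\label{s:concl}

We have shown that the solutions of the eigenvalue-based equations are separated
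by at least a constant times $1/N$ in the $\ell^1$ norm, uniformly in the
parameters, and that this exponent is optimal. As a consequence, the Richardson
equations can be solved for any prescribed state in deterministic polynomial time.
Three questions remain.

\begin{enumerate}
\item \emph{The Euclidean gap.} The worst-case gap of $H_{\bn}$ decays with an
exponent between $2$ and $3$. We have not determined it, nor decided whether the
$1/N$ law holds for equally spaced levels.
\item \emph{Implementation.} The step size and the working precision of
section~\ref{s:alg} are worst-case choices, and the polynomial running time has
high degree. A practical solver would have to choose both adaptively.
\item \emph{Other models.} The proof uses a second-order equation with real
singular points. It is natural to ask for analogues in the trigonometric models
and for Lie algebras of higher rank.
\end{enumerate}

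\appendix

\section{Proof of lemma \ref{l:area}}\label{a:area}

\paragraph{Location of $\cE$.}
The set $\cE$ lies in the union of the open discs of radius $2N$ around the zeros
of $PQ$. On the boundary of a component of this union, \eqref{flat} gives
$\re(PQ/W)>0$. If the component contained no level, $PQ/W$ would be holomorphic in
it. Its real part would then be positive throughout, although it vanishes at the
centres of the discs. So every component contains a level. Its diameter is at most
$4N^2$, and hence $\cE\subset\{|z|\le r_0\}$.

\paragraph{Location of $\gamma$ and $\Omega'$.}
Along the net, $(f'/f)\,\dd z$ is real. By \eqref{flat}, the slope of $\gamma$
outside $\cE$ is at most $1/\sqrt3$ in modulus. If $|\re z|$ exceeded $r_0$ on
$\gamma$, its maximum would give a vertical tangent outside $\cE$, which is
impossible. If $\im z$ exceeded $3r_0$, descending to height $r_0$ would require a
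horizontal displacement greater than $2\sqrt3\,r_0$, which is also impossible.
This proves the first claim.

Let $w=t+i\theta$ with $|\theta|\le\pi/2$. The function $z(\cdot)$ maps the disc
of radius $\pi$ around $t$ into $\HH$. The Schwarz lemma gives
$|z(w)-z(t)|\le\frac12|z(w)-\overline{z(t)}|$, and so
$|z(w)-z(t)|\le2\im z(t)\le6r_0$. Therefore
\[
|z-\epsilon_j|\le(\sqrt{13}+6)\,r_0<r_1:=10r_0\qquad\text{on }\Omega' .
\]

\paragraph{The integral over $\cE$.}
Write $|A|$ for the area of a set $A$. Comparison with a disc of the same area
gives $\iint_A|z-c|^{-1}\dd^2z\le2\sqrt{\pi|A|}$ for every point $c$. Integrating
the inequality that defines $\cE$, we get $|\cE|/2\le2N\sqrt{\pi|\cE|}$, that is,
$|\cE|\le16\pi N^2$. As $\cE$ is symmetric about the real axis,
\begin{equation}\label{inE}
\iint_{\cE\cap\HH}\frac{\dd^2z}{|z-\epsilon_j|}\le\sqrt{\pi|\cE|}\le4\pi N .
\end{equation}

\paragraph{The integral outside $\cE$.}
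Let $A_r=\{z\in\Omega'\setminus\cE:\ |z-\epsilon_j|\le r\}$. Points outside $\cE$
are at distance at least $2$ from each zero $\zeta$. So $\log|z-\zeta|$ varies on
$A_r$ by at most $\log(1+r)\le\sqrt r$, and $\log|f|$ varies by at most
$2r+N\sqrt r$. Since $f$ is injective on $\Omega$, \eqref{flat} gives
\[
\frac{|A_r|}4\le\iint_{A_r}\Bigl|\frac{f'}f\Bigr|^2\dd^2z
=\iint_{f(A_r)}\frac{\dd^2u}{|u|^2}\le2\pi\bigl(2r+N\sqrt r\bigr).
\]
The half-disc $|z-\epsilon_j|\le4$ contributes at most $4\pi$ to \eqref{area}.
Integration by parts bounds the rest of the integral outside $\cE$ by
\[
\frac{|A_{r_1}|}{r_1}+\int_4^{r_1}\frac{|A_r|}{r^2}\,\dd r
\le8\pi N+16\pi\Bigl(1+\log\frac{r_1}4\Bigr).
\]
Adding these two contributions to \eqref{inE}, and using $\frac52e^{5/4}<9$, we
obtain \eqref{area}.\qed

\section{Proof of theorem \ref{thm:sharp}}\label{a:sharp}

Fix an integer $k$ with $1/(k+1)<\eta$, and let $q$ be a large integer. Implied
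constants depend only on $k$. In this appendix the levels are not numbered in
increasing order. Put
\[
g=1,\qquad A=k!\,q^{k+1},\qquad t_j=j/q\quad(0\le j\le k).
\]

\paragraph{The large spins.}
For $j=1,\dots,k$, place a spin of integer size $s_j=\binom kjA/j$ at
$\epsilon_j=2A/j$. A further spin at the point $z$ couples to the field
\begin{equation}\label{field}
\mathbf K(z)=\mathbf e_z+\sum_{j=1}^k\frac{2\bS_j}{\epsilon_j-z}
=\sum_{j=0}^k(-1)^j\binom kj\frac{\mathbf u_j}{1-t_j\xi},\qquad
\xi=\frac{qz}{2A},
\end{equation}
where $\mathbf u_0=\mathbf e_z$ and $\mathbf u_j=(-1)^j\bS_j/s_j$. We construct a
nonzero state $\Psi$ of the large spins such that all three components satisfy
\begin{equation}\label{screen}
\|K^\alpha(z)\Psi\|=O(q^{-k})\,\|\Psi\|\qquad\text{for }0\le z\le q^k .
\end{equation}
In this range $0\le\xi\le1/2$.

Use the basis $|m_1,\dots,m_k\rangle$ in which $S_j^x=m_j$. Choose the phases so
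that the ladder operators $u_j^\pm=u_j^z\mp iu_j^y$ have nonnegative matrix
elements. For $m\in\ZZ^k$ define
\[
Y(m)=\sum_{j=1}^km_j\,\mathbf c(t_j),\qquad\mathbf c(t)=(t,t^2,\dots,t^k).
\]
Let $v(t)=\sum_{i=1}^kv_it^i$ be the unique polynomial of this form with
$v(t_j)=(-1)^jm_j/s_j$ for $j=1,\dots,k$. The sums
$\sigma_l=\sum_{j=0}^k(-1)^j\binom kjj^l$ vanish for $l<k$, and
$\sigma_k=(-1)^kk!$. Hence
\[
Y_l=k!\sum_{i=1}^kv_i\,q^{k+1-l-i}\sigma_{l+i-1}
=(-1)^k(k!)^2\,v_{k+1-l}+O\bigl(q^{-1}\max_i|v_i|\bigr).
\]
For large $q$, the condition $|Y(m)|\le3$ therefore implies $v_i=O(1)$ and
$m_j/s_j=O(1/q)$.

Fix a smooth function $\chi$ on $\RR^k$ that equals $1$ on the unit ball and is
supported in the ball of radius $2$. Define $\Psi(m)=\chi(Y(m))$. If $|Y(m)|>3$,
then $(K^\alpha\Psi)(m)=0$, because $|\mathbf c(t_j)|<1$. If $|Y(m)|\le3$, the
matrix elements $\sqrt{s(s+1)-m(m\mp1)}$ of the ladder operators give
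\begin{align*}
(u_j^\pm\Psi)(m)&=\sqrt{1-v(t_j)^2}\;\chi\bigl(Y(m)\mp\mathbf c(t_j)\bigr)+O(1/A),\\
(u_j^x\Psi)(m)&=v(t_j)\,\chi(Y(m)).
\end{align*}
Both formulas also hold for $j=0$. By \eqref{field}, each $(K^\alpha\Psi)(m)$ is
then, up to $O(1/A)$, a $k$-th finite difference with step $1/q$ of a function of
$t$. The $k$-th derivative of that function is $O(1)$ on $[0,k/q]$. Hence
$(K^\alpha\Psi)(m)=O(q^{-k})$.

The lattice $Y(\ZZ^k)$ has at most $O(1)$ times as many points in the ball of
radius $3$ as in the unit ball. To see this, cover the larger ball by $O(1)$ balls
of radius $1/2$ and take differences of lattice points within each. The number of
points in the unit ball is at most $\|\Psi\|^2$. This proves \eqref{screen}.

\paragraph{The small spins.}
Add $n=\lceil3k\log_2A\rceil$ spins $1/2$ at the points $z_a=aq^k/n$,
$a=1,\dots,n$. The resulting $N$ is of order $q^{k+1}$. The charges of the added
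spins are
\[
R_a=c_a+\bS_a\cdot\mathbf K(z_a)
-2\sum_{a'\ne a}\frac{\bS_a\cdot\bS_{a'}}{z_a-z_{a'}},
\]
with real constants $c_a$. The last term has norm $O(n^2q^{-k})$. By
\eqref{screen}, the quadratic form of $\sum_a|R_a-c_a|$ is $O(n^3q^{-k})$ on unit
vectors of the $2^n$-dimensional space $(\CC^2)^{\otimes n}\otimes\Psi$. By the
min--max principle, at least $2^n$ joint eigenvalues satisfy
\[
\sum_a|x_a-c_a|=O(n^3q^{-k}).
\]
They are distinct, since the joint spectrum is simple.

The charges of the $k$ large spins have norm $O(A)$. Their range in $\RR^k$ is
covered by $O(A^{2k})$ cubes of side $1/A$. As $2^n\ge A^{3k}$, two of the joint
eigenvalues just found have these $k$ coordinates in the same cube. For this pair,
\[
\|x-\tilde x\|_1=O(n^3q^{-k})+\frac kA=O\bigl(N^{-k/(k+1)}\log^3N\bigr).
\]
For large $q$ this is less than $\frac12\min(1,N^{-1+\eta})$. By
lemma~\ref{l:baxter}(b), some split model with the same $N$ has two distinct joint
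eigenvalues at distance less than $\min(1,N^{-1+\eta})$. Their pair numbers
differ by less than one and so coincide.\qed

\end{document}
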